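# OPTIMAL BANDWIDTHS FOR KERNEL CLASSIFICATION AND THE NUMBER OF CROSSING POINTS

Claude

*Autonomous unpublished manuscript*

The smallest regret that bandwidth choice can give a univariate, two-population kernel classifier is investigated. When the weighted densities cross once, with curvatures of the same sign, the optimal regret has been taken to be of order $n^{-8/9}$. It is proved here to be of order $n^{-1}$, and the optimal bandwidths do not tend to zero. When bandwidths may depend on the data, the division of cases is governed instead by the number of crossings. With one or two crossings, whatever the curvatures, some pair of bandwidths reproduces the Bayes rule exactly, with probability tending to one. With three or more, the rate $n^{-4/5}$ cannot in general be improved, and the optimal constant is found. For one crossing with opposite curvatures, the best expected regret is $n^{-4/5-4\theta/15+o(1)}$, where $\theta$ is a persistence exponent determined by the kernel. A single empirical rule attains all of these data-dependent optima, up to the minimax cost of locating the crossings.

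## 1. Introduction.

1.1. *Motivation and main results.* A kernel classifier compares estimators of two population densities, each with its own bandwidth. Its regret is the amount by which its error rate exceeds that of the Bayes rule. Hall and Kang [(2005), Theorem 2.1] expanded the regret for bandwidths of size $n^{-\rho}$, and drew a dichotomy from the expansion. In general the optimal bandwidths are of size $n^{-1/5}$, with regret asymptotic to $Bn^{-4/5}$ for an explicit $B$. If the number $\nu$ of crossing points is one and the curvatures there agree in sign, they obtained bandwidths of size $n^{-1/9}$ and regret of order $n^{-8/9}$.

We first prove an expansion with a *relative* error term. Below a fixed ceiling on the bandwidths, it holds for every sequence that makes the classifier consistent. It shows that the second branch of the dichotomy is not the optimum. In that case the two biases can be cancelled completely, and the least regret is of order $n^{-1}$.

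That rate requires knowledge of the densities. On the other hand, a practical bandwidth depends on the data, and need not imitate any nonrandom choice. We therefore ask how well an arbitrary bandwidth selector can perform. The benchmark is $EL_n^*$, where $L_n^*$ is the least regret available for the training samples at hand. The table gives the answers for bandwidths below a small fixed ceiling. Its last two rows assume the generic condition (S) of Section 2.

| Case | Hall and Kang | Best nonrandom bandwidths | $EL_n^*$ |
|---|---|---|---|
| $\nu=1$, curvatures of equal sign | order $n^{-8/9}$ | order $n^{-1}$ | $O(n^{-A})$ for all $A$ |
| $\nu=1$, opposite signs | $Bn^{-4/5}$ | $Bn^{-4/5}$ | $n^{-4/5-4\theta/15+o(1)}$ |
| $\nu=2$ | $Bn^{-4/5}$ | $Bn^{-4/5}$ | $O(n^{-4/5-c})$, $c>0$ |
| $\nu\ge3$ | $Bn^{-4/5}$ | $Bn^{-4/5}$ | $B'n^{-4/5}$, $0<B'<B$ |

For densities of smoothness $s>2$ we give a selector whose expected regret is at most $(1+\varepsilon)EL_n^*+O(n^{-2s/(2s+1)})$. In the last three rows it thus outperforms every nonrandom choice. In the first it improves on $n^{-8/9}$ once $s>4$. For $\nu=2$ we prove that $EL_n^*$ is bounded above and below by powers of $n$, but we do not identify the exact exponent.

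1.2. *Relationship to literature.* Regret expansions for nearest-neighbor rules were developed by Hall, Park and Samworth (2008), Samworth (2012) and Cannings, Berrett and Samworth (2020). Doss and Weng (2018) and Qiao (2020) give counterparts for kernel estimators of level sets. As in Hall and Kang (2005), the remainders in the kernel expansions are measured against a fixed power of the bandwidth, and so cannot detect complete cancellation of bias. Ghosh and Hall (2008) compare cross-validation and the bootstrap as means of estimating risk-optimal tuning parameters.

Several ideas used below come from other problems. Hazelton (1998) and Sain and Scott (2002) showed that a fixed bandwidth can annihilate the bias of a density estimator at a point, giving mean squared error of order $n^{-1}$. Ghosh and Chaudhuri (2004) found that large bandwidths can classify well when the priors are equal. The Gaussian limit of a kernel estimator, as a process in the bandwidth, goes back to Krieger and Pickands (1981) and Abramson (1982). Hall and Marron (1987) studied the bandwidth that minimizes the realized integrated squared error. Our selector is a classification analogue of the double kernel method of Devroye (1989). The use of Cameron–Martin shifts to show stability of persistence exponents appears in Aurzada and Dereich (2013).

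1.3. *Summary.* Section 2 deals with nonrandom bandwidths, Section 3 with the limits of data-dependent choice, and Section 4 with a rule that attains those limits. All proofs are in Section 5.

## 2. Nonrandom bandwidths.

2.1. *Kernel-based classifiers.* Populations $F$ and $G$ have densities $f$ and $g$ and prior probabilities $p\in(0,1)$ and $q=1-p$. Put $\Delta=pf-qg$. From independent random samples $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$, form
$$
\hat f_{h}(x)=\frac1{mh}\sum_{i=1}^mK\Big(\frac{x-X_i}{h}\Big),\qquad 
\hat g_{h}(x)=\frac1{nh}\sum_{i=1}^nK\Big(\frac{x-Y_i}{h}\Big).
$$
Denote their means by $f_h$ and $g_h$, with $f_0=f$ and $g_0=g$. For $\mathbf h=(h_1,h_2)$ let
$$
\hat\Delta_{\mathbf h}=p\hat f_{h_1}-q\hat g_{h_2},\qquad \Delta_{\mathbf h}=pf_{h_1}-qg_{h_2}.
$$
The smaller and larger coordinates of $\mathbf h$ are written $\underline h$ and $\bar h$, and likewise for other pairs.

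Classification takes place on a compact interval $\mathcal I$. A function $\psi$ defines the rule that assigns $x$ to $F$ if $\psi(x)>0$, and to $G$ otherwise. Call $x$ *misclassified* if this disagrees with the Bayes rule, which corresponds to $\psi=\Delta$. The error rate on $\mathcal I$ exceeds that of the Bayes rule by
$$
L(\psi)=\int_{\mathcal I}|\Delta(x)|\,I(x\text{ is misclassified})\,dx .\tag{2.1}
$$
Bandwidths range over $(0,H]$, where $H$ does not depend on the sample sizes. Put
$$
L_n(\mathbf h)=L(\hat\Delta_{\mathbf h}),\qquad R_n(\mathbf h)=EL_n(\mathbf h),\qquad R_n^*=\inf_{\mathbf h\in(0,H]^2}R_n(\mathbf h).\tag{2.2}
$$
The quantity expanded by Hall and Kang is $R_n(\mathbf h)$.

2.2. *Main results.* The following conditions are in force throughout the paper:

(2.3) $K$ is a bounded, symmetric probability density that vanishes outside $[-1,1]$;

(2.4) $f$ and $g$ are positive and continuously differentiable on an open interval containing $\mathcal I+[-H,H]$;

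(2.5) the zeros of $\Delta$ in $\mathcal I$ are interior points $y_1,\dots,y_\nu$, where $\nu\ge1$, and each $\Delta'(y_j)\ne0$.

Write $\psi(\mathbf y)=(\psi(y_1),\dots,\psi(y_\nu))$, and give $\mathbb R^\nu$ the norm
$$
\|z\|^2=\tfrac12\sum_j z_j^2/|\Delta'(y_j)|.
$$
Let $\mathcal E$ be the set of $\mathbf h\in[0,H]^2$ for which $\Delta\Delta_{\mathbf h}\ge0$ on $\mathcal I$. Let $\mathcal E_0$ consist of those $\mathbf h\in\mathcal E$ for which $|\Delta_{\mathbf h}|\ge c|\Delta|$ on $\mathcal I$ for some $c>0$. Both sets contain the origin.

We say that $H$ is *small* if it is below a positive threshold depending only on $f,g,p,K$ and $\mathcal I$. For small $H$, Lemma 5.1(i) gives
$$
\mathcal E=\mathcal E_0=\{\mathbf h:\Delta_{\mathbf h}(\mathbf y)=0\}.
$$
Finally, define
$$
M_n(\mathbf h)=\frac12\sum_{j=1}^\nu\frac{|\Delta'(y_j)|}{\Delta_{\mathbf h}'(y_j)^2}\,E\{\hat\Delta_{\mathbf h}(y_j)^2\}.
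$$

THEOREM 2.1. *Let $m,n\to\infty$ in any manner, and let $\mathbf h=\mathbf h(m,n)\in(0,H]^2$.*

(i) *If $R_n(\mathbf h)\to0$, then $mh_1\to\infty$, $nh_2\to\infty$ and all limit points of $\mathbf h$ lie in $\mathcal E$.*

(ii) *If $mh_1\to\infty$, $nh_2\to\infty$ and all limit points of $\mathbf h$ lie in $\mathcal E_0$, then $R_n(\mathbf h)\sim M_n(\mathbf h)\to0$.*

*In particular, for small $H$, $R_n(\mathbf h)\sim M_n(\mathbf h)$ whenever either side tends to zero.*

From now on we also assume that:

(2.6) $m/n\to r\in(0,\infty)$, and $f$ and $g$ have two continuous derivatives on the interval in (2.4).

Put $\kappa=\int K^2$ and $\kappa_2=\int t^2K(t)\,dt$, and define vectors $a,b,\alpha,\beta$ by
$$
a_j=\tfrac12\kappa_2pf''(y_j),\quad b_j=\tfrac12\kappa_2qg''(y_j),\quad \alpha_j=p\{f(y_j)/r\}^{1/2},\quad\beta_j=qg(y_j)^{1/2}.
$$
Taylor expansion gives
$$
\Delta_{\mathbf h}(\mathbf y)=ah_1^2-bh_2^2+o(\bar h^2)\qquad\text{as }\bar h\to0.\tag{2.7}
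$$
The case in which the biases cannot cancel is described by:

(S) $t_1a\ne t_2b$ for all $t_1,t_2\ge0$ not both zero, and $\mathcal E=\{0\}$.

By (2.7), the first part of (S) implies the second when $H$ is small. For $\nu=1$ the first part says that $f''(y_1)g''(y_1)<0$. For $\nu\ge2$ it holds whenever $a$ and $b$ are linearly independent.

Let $v_f(h,x)=\int K(t)^2f(x-ht)\,dt-hf_h(x)^2$, which equals $mh\operatorname{var}\hat f_h(x)$, and define $v_g$ similarly. With the convention $1/0=\infty$, put
$$
V(\mathbf h)=\frac12\sum_{j=1}^\nu\frac{|\Delta'(y_j)|}{\Delta'_{\mathbf h}(y_j)^2}\Big\{\frac{p^2v_f(h_1,y_j)}{rh_1}+\frac{q^2v_g(h_2,y_j)}{h_2}\Big\},
$$
$$
B(\mathbf u)=\frac{\kappa\|\alpha\|^2}{u_1}+\frac{\kappa\|\beta\|^2}{u_2}+\|au_1^2-bu_2^2\|^2,\qquad B=\inf_{u_1,u_2>0}B(\mathbf u).
$$

THEOREM 2.2. (i) *We have*
$$
0<\inf_{\mathcal E}V\le\liminf nR_n^*\le\limsup nR_n^*\le\inf_{\mathcal E_0}V .
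$$

(ii) *Suppose $\nu=1$ and $f''(y_1)g''(y_1)>0$. Then $R_n^*\asymp n^{-1}$, and for small $H$, $nR_n^*\to\inf_{\mathcal E}V\in(0,\infty)$. Bandwidths that give regret $O(n^{-1})$ are bounded away from zero. For each $\rho\in(0,1)$ there are bandwidths $h_1\asymp h_2\asymp n^{-\rho}$ with $R_n(\mathbf h)\asymp n^{\rho-1}$.*

(iii) *If* (S) *holds, then $R_n^*\sim Bn^{-4/5}$.*

(iv) *If $f$ and $g$ have finite Fisher information for location, then $R_n(\mathbf h)\ge c/n$ for some $c>0$ and all $\mathbf h\in(0,\infty)^2$.*

2.3. *Implications of Theorems* 2.1 *and* 2.2. Both parts of Hall and Kang's Theorem 2.1 follow from ours, since $M_n$ is $O\{(nh)^{-1}+h^4\}$ or $O\{(nh)^{-1}+h^8\}$ under their respective conditions. The order $n^{-1/9}$ arose from fixing $h_2/h_1$ to within $o(h^2)$. Adjusting that ratio further removes all the remaining bias. Theorem 2.2(ii) shows that $n^{-1/9}$ is not optimal even among bandwidths of size $n^{-\rho}$.

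Part (iii) confirms the other branch of their dichotomy, but the requirement $\mathcal E=\{0\}$ cannot be dropped. Consider their example in which $p=\frac12$ and $f$ and $g$ are the $N(0,1)$ and $N(-1.2,0.6^2)$ densities. The curvatures at $y_1\approx-0.515$ have opposite signs. Take $\mathcal I\subset(-1.2,0)$ and let $K$ be unimodal, hence a mixture of centered uniform densities. Then $f_h'>0>g_h'$ on $\mathcal I$ for all $h$. Both $pf_h(y_1)$ and $qg_h(y_1)$ tend to zero as $h\to\infty$, so each takes the value $\frac12pf(y_1)$. For large $H$ this gives a point of $\mathcal E_0$ with positive coordinates, and $R_n^*\asymp n^{-1}$ here too.

## 3. Bandwidths that depend on the data.

3.1. *The best classifier for given samples.* No selector with values in $(0,H]^2$ can have conditional regret below
$$
L_n^*=\inf_{\mathbf h\in(0,H]^2}L_n(\mathbf h).
$$
(Probability spaces are taken to be complete, so that such infima are measurable and measurable near-minimizers exist.) In Sections 3 and 4 we add the following condition, which the Epanechnikov, biweight and triweight kernels satisfy:

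(3.1) $K$ is Lipschitz on $\mathbb R$, $K'$ has bounded variation, and $K(0)>0$.

For a two-sided standard Brownian motion $W$, define
$$
Z(u)=\frac1u\int K(t/u)\,dW(t)=-\frac1u\int K'(t)W(ut)\,dt,\qquad u>0.\tag{3.2}
$$
The process $u^{1/2}Z(u)$ is stationary in $\log u$. Its persistence exponent is
$$
\theta=-\lim_{T\to\infty}T^{-1}\log P\{Z(u)\ge0\text{ for all }u\in[e^{-T},1]\}.\tag{3.3}
$$
Lemma 5.5 shows that the limit exists, that $0<\theta<\infty$, and that $\theta\le\frac12$ if $K$ is unimodal.

Let $Z_{ij}$, for $i=1,2$ and $1\le j\le\nu$, be independent copies of $Z$, and put
$$
\xi_j(\mathbf u)=\{a_ju_1^2+\alpha_jZ_{1j}(u_1)\}-\{b_ju_2^2+\beta_jZ_{2j}(u_2)\},\qquad \Lambda=\inf_{u_1,u_2>0}\|\xi(\mathbf u)\|^2 .
$$
Thus $\Lambda$ is the squared distance between two independent random curves in $\mathbb R^\nu$. Note that $E\|\xi(\mathbf u)\|^2=B(\mathbf u)$.

3.2. *Main results.*

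THEOREM 3.1. (i) *If $\nu=1$ and $f''(y_1)g''(y_1)>0$, then $EL_n^*\le P(L_n^*>0)=O(n^{-A})$ for every $A>0$.*

(ii) *If $\nu=1$, then, whatever the curvatures,*
$$
P(L_n^*>0)\le n^{-4\theta/15+o(1)},\qquad EL_n^*\le n^{-4/5-4\theta/15+o(1)}.
$$

(iii) *If $\nu=2$, then, whatever the curvatures, there is $c>0$ such that*
$$
P(L_n^*>0)=O(n^{-c}),\qquad EL_n^*=O(n^{-4/5-c}).
$$

(iv) *If* (S) *holds, then for any $\nu$,*
$$
P(L_n^*>0)\ge n^{-4\theta/15+o(1)},\qquad EL_n^*\ge n^{-4/5-4\theta/15+o(1)}.
$$
*In particular, both exponents in* (ii) *are exact under* (S).

THEOREM 3.2. *If $\nu\ge3$ and* (S) *holds, then $\Lambda>0$ almost surely, $n^{4/5}L_n^*\to\Lambda$ in distribution, and*
$$
n^{4/5}EL_n^*\to E\Lambda\in(0,B).
$$

3.3. *Implications of Theorems* 3.1 *and* 3.2. As the bandwidths vary, $p\hat f_{h_1}(\mathbf y)$ and $q\hat g_{h_2}(\mathbf y)$ trace two curves in $\mathbb R^\nu$. If the curves meet at bandwidths for which the derivatives are well estimated, the resulting classifier is the Bayes rule. They meet with high probability on the line and in the plane, but not in higher dimensions.

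For $\nu=1$ and opposite curvatures, the useful bandwidths run from about $n^{-1/3}$ to $n^{-1/5}$, a ratio of $n^{2/15}$. The curves miss one another only if two independent processes each stay essentially on one side of zero over that range. This accounts for the exponent $2\cdot\frac2{15}\theta$. For unimodal kernels, no selector improves on $n^{-14/15+o(1)}$ under (S), however smooth the densities.

Suppose that $H$ is small and that neither $a$ nor $b$ is zero. If (S) fails, then $a=Rb$ for some $R>0$. Taking $h_2=R^{1/2}h_1$ and $h_1=un^{-1/5}$ with $u$ large, Theorem 2.1 gives $R_n^*=o(n^{-4/5})$. Hence *$EL_n^*=o(n^{-4/5})$ if and only if $\nu\le2$ or $a$ is a positive multiple of $b$.*

## 4. Empirical choice of bandwidth.

4.1. *Discussion of methods.* Hall and Kang's bootstrap estimates the error rate averaged over training samples. To approach $L_n^*$ we must instead estimate the error rate of the classifier actually computed. Given pilot estimators $\tilde f$ and $\tilde g$, which may use the same data, put $\tilde\Delta=p\tilde f-q\tilde g$ and
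$$
\widetilde{\rm err}(\mathbf h)=p\int_{\mathcal I}I(\hat\Delta_{\mathbf h}\le0)\,\tilde f+q\int_{\mathcal I}I(\hat\Delta_{\mathbf h}>0)\,\tilde g .
$$
Let $\hat{\mathbf h}$ minimize $\widetilde{\rm err}$ over $(0,H]^2$ to within $n^{-1}$. This involves no resampling, and no knowledge of the number of crossings or of the curvature signs.

4.2. *Main results.* Write $\operatorname{Lip}$ for the Lipschitz constant on $\mathcal I$.

THEOREM 4.1. *Suppose $P\{\operatorname{Lip}(\tilde\Delta-\Delta)>\eta\}=O(n^{-1})$ for each $\eta>0$. Then for each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that*
$$
EL_n(\hat{\mathbf h})\le(1+\varepsilon)EL_n^*+C_\varepsilon\{E\|\tilde\Delta(\mathbf y)\|^2+n^{-1}\}.
$$

Now let $f$ and $g$ be Hölder smooth of order $s>2$ near each $y_j$. Take the pilots to be kernel estimators with bandwidth $n^{-1/(2s+1)}$. Their kernel should be supported on $[-1,1]$, be Lipschitz with derivative of bounded variation, integrate to one, and have vanishing moments of orders $1,\dots,\lfloor s\rfloor$.

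COROLLARY 4.1. *With these pilots, $EL_n(\hat{\mathbf h})$ is:*

(i) *$O(n^{-2s/(2s+1)})$ if $\nu=1$ and $f''(y_1)g''(y_1)>0$;*

(ii) *at most $O(n^{-2s/(2s+1)})+n^{-4/5-4\theta/15+o(1)}$ if $\nu=1$;*

(iii) *$O(n^{-4/5-c})$ for some $c>0$ if $\nu=2$;*

(iv) *asymptotic to $n^{-4/5}E\Lambda$ if $\nu\ge3$ and* (S) *holds.*

4.3. *Implications of Corollary* 4.1. Under (S), Section 3 shows that no selector can improve the second exponent in (ii) or the constant in (iv).

The term $n^{-2s/(2s+1)}$ is the usual minimax cost. To see this, put $t=n^{-1/(2s+1)}$ and add to $f$ a small multiple of $t^s\phi\{(\cdot-y_1)/t\}$, where $\phi$ is smooth and compactly supported, $\int\phi=0$ and $\phi(0)=1$. The Kullback–Leibler divergence between the two laws of the data stays bounded. On an interval of length of order $t^s$, the two versions of $\Delta$ have opposite signs and moduli of order $t^s$. Every classifier therefore has expected regret at least $ct^{2s}$ under one of the two laws.

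The sign of $\tilde\Delta$ itself attains this rate, using a kernel that takes negative values. The results above determine how much of that performance can be obtained from a fixed nonnegative kernel through its two bandwidths alone.

## 5. Proofs.

Positive constants $c$ and $C$ may change from line to line. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$. Since $L\le1$, such complements are negligible in expected regrets.

5.1. *A deterministic lemma.*

LEMMA 5.1. *Let $\psi$ be Lipschitz on $\mathcal I$, and put $\eta=\operatorname{Lip}(\psi-\Delta)$.*

(i) *On $\mathcal I$, $|\psi-\Delta|\le C\|\psi(\mathbf y)\|+C\eta|\Delta|$. Hence there is $\eta_0>0$ such that $\psi(\mathbf y)=0$ and $\eta\le\eta_0$ imply $|\psi-\Delta|\le\frac12|\Delta|$ and $L(\psi)=0$.*

(ii) *$L(\psi)=\{1+o(1)\}\|\psi(\mathbf y)\|^2$ as $\eta+\|\psi(\mathbf y)\|\to0$.*

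(iii) *$L(\psi)\ge c\min\{1,\|\psi(\mathbf y)\|^2/\operatorname{Lip}(\psi)^2\}$.*

(iv) *Every measurable $A\subset\mathcal I$ satisfies $|A|^2\le C\int_A|\Delta|$.*

PROOF. By (2.5), $|\Delta(x)|\ge c\min_j|x-y_j|$. This gives (iv). It also gives (i), on comparing $\psi-\Delta$ with its value at the nearest $y_j$.

For (ii), part (i) confines the misclassified points to within $O(\|\psi(\mathbf y)\|)$ of the $y_j$. In such neighborhoods $\psi$ has slope $\{1+o(1)\}\Delta'(y_j)$. The misclassified set near $y_j$ is thus an interval with endpoint $y_j$ and length $\{1+o(1)\}|\psi(y_j)/\Delta'(y_j)|$. Integrate $|\Delta|$ over these intervals.

For (iii), $\psi$ keeps its sign within distance $|\psi(y_j)|/\operatorname{Lip}(\psi)$ of $y_j$, whereas $\Delta$ changes sign at $y_j$. □

5.2. *Proof of Theorem* 2.1. The functions $\Delta_{\mathbf h}(x)$, $\Delta'_{\mathbf h}(x)$, $v_f(h,x)$ and $v_g(h,x)$ are jointly continuous for $x\in\mathcal I$ and bandwidths in $[0,H]$. Moreover $v_f>0$. Indeed $v_f(0,x)=\kappa f(x)$, and for $h>0$ the variable $K\{(x-X_1)/h\}$ is nonconstant by (2.4). The same holds for $v_g$. So, uniformly,
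$$
\operatorname{var}\hat\Delta_{\mathbf h}(x)\asymp\sigma^2\equiv(mh_1)^{-1}+(nh_2)^{-1}.
$$
The centered summands of $\hat\Delta_{\mathbf h}(x)$ are bounded by $C\sigma^2$. Its fourth central moment is therefore $O(\sigma^4)$ when $\sigma\to0$. We pass to subsequences freely, and assume $\mathbf h\to\mathbf h^*$.

(i) If $mh_1$ is bounded, then $P\{\hat f_{h_1}(x)=0\}\ge(1-Ch_1)^m\ge c$. Each $x$ with $\Delta(x)>0$ is then misclassified with probability at least $c$. If $mh_1\to\infty$ and $nh_2$ is bounded, then $P\{\hat g_{h_2}(x)=0<\hat f_{h_1}(x)\}\ge c$, and the same conclusion holds where $\Delta<0$. If $\sigma\to0$ but $\mathbf h^*\notin\mathcal E$, then $\hat\Delta_{\mathbf h}(x)\to\Delta_{\mathbf h^*}(x)$ in probability, and the limit has the wrong sign on an interval. In each case $R_n(\mathbf h)$ stays away from zero.

(ii) Suppose for the moment only that $\sigma\to0$ and $\mathbf h^*\in\mathcal E$. Fix $y=y_j$, and put $\lambda=\Delta'_{\mathbf h^*}(y)$ and $\tau^2=E\{\hat\Delta_{\mathbf h}(y)^2\}$. Then $\lambda\Delta'(y)\ge0$ and $c\sigma\le\tau\to0$. We may assume that $\Delta_{\mathbf h}(y)/\tau$ converges. For fixed $t$, joint continuity gives
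$$
\Delta_{\mathbf h}(y+\tau t)=\Delta_{\mathbf h}(y)+\lambda\tau t+o(\tau),\qquad
\operatorname{var}\hat\Delta_{\mathbf h}(y+\tau t)\sim\operatorname{var}\hat\Delta_{\mathbf h}(y).
$$
By Lindeberg's theorem, $\hat\Delta_{\mathbf h}(y+\tau t)/\tau\to N+\lambda t$ in distribution, where $N$ is normal, possibly degenerate, and $EN^2=1$.

For small fixed $\delta$, the contribution of $[y-\delta,y+\delta]$ to $R_n(\mathbf h)$ is
$$
\tau^2\int_{|t|\le\delta/\tau}\frac{|\Delta(y+\tau t)|}{\tau}\,P(y+\tau t\text{ is misclassified})\,dt.\tag{5.1}
$$
The integrand converges almost everywhere to $|\Delta'(y)t|\,P\{\Delta'(y)t(N+\lambda t)<0\}$. The integral of this limit is $\frac12|\Delta'(y)|\lambda^{-2}$, which is infinite if $\lambda=0$.

Now let $\mathbf h^*\in\mathcal E_0$, so that $\lambda\neq0$. Since $|\Delta_{\mathbf h}(y)|\le\tau$, for $C\le|t|\le\delta/\tau$ the mean $\Delta_{\mathbf h}(y+\tau t)$ has the correct sign and modulus at least $c\tau|t|$. By Markov's inequality, the probability in (5.1) is then at most $Ct^{-4}$. Dominated convergence shows that (5.1) is asymptotic to $\frac12|\Delta'(y)|\lambda^{-2}\tau^2$. Outside the $\delta$-neighborhoods of the $y_j$, the mean has the correct sign and is bounded away from zero. That region contributes $O(\sigma^4)=o(M_n)$, proving (ii).

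Finally, $M_n\to0$ forces $\sigma\to0$ and $\Delta_{\mathbf h^*}(\mathbf y)=0$. With (i) and (ii), this gives the assertion for small $H$. □

5.3. *Proof of Theorem* 2.2. (i) The function $V$ is bounded below, because $v_f$ and $v_g$ are and $|\Delta'_{\mathbf h}|\le C$. The upper bound follows from Theorem 2.1(ii) with $\mathbf h$ fixed.

For the lower bound, take any subsequence along which $nR_n(\mathbf h)$ is bounded and $\mathbf h\to\mathbf h^*$. By Theorem 2.1(i), $\sigma\to0$ and $\mathbf h^*\in\mathcal E$. Apply Fatou's lemma in (5.1), and use $\tau^2\ge\operatorname{var}\hat\Delta_{\mathbf h}(y_j)$. This gives $\liminf nR_n(\mathbf h)\ge V(\mathbf h^*)$. In particular $V(\mathbf h^*)<\infty$, so both coordinates of $\mathbf h^*$ are positive.

(ii) Put $R=a_1/b_1>0$. By (2.7), for every sufficiently small $h_1>0$, the values of $\Delta_{\mathbf h}(y_1)$ at $h_2=\frac12R^{1/2}h_1$ and $h_2=2R^{1/2}h_1$ have opposite signs. So it vanishes at an intermediate $h_2$, and this pair lies in $\mathcal E_0$ by Lemma 5.1(i). Thus $\inf_{\mathcal E_0}V<\infty$, and part (i) and its proof apply. Taking $h_1=n^{-\rho}$ in the same construction, and using Theorem 2.1, gives the last assertion.

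(iii) Under (S), every sequence with $R_n(\mathbf h)\to0$ has $\mathbf h\to0$, and $\|ah_1^2-bh_2^2\|\asymp\bar h^2$. Hence $R_n(\mathbf h)\sim M_n(\mathbf h)\sim n^{-4/5}B(n^{1/5}\mathbf h)$. Apply this to near-minimizers of $R_n$, and to $n^{-1/5}$ times a minimizer of $B(\cdot)$.

(iv) Let $\pi(x)=P\{\hat\Delta_{\mathbf h}(x)>0\}$. Changing $x$ by $t$ is equivalent to shifting all the data by $-t$. Finite Fisher information bounds the Hellinger distance, and hence the total variation distance, between the shifted and unshifted laws by $Cn^{1/2}|t|$. Thus $|\pi(x)-\pi(y_1)|\le\frac14$ for $|x-y_1|\le cn^{-1/2}$, whatever $\mathbf h$ is. On one side of $y_1$, all these points are misclassified with probability at least $\frac14$. □

5.4. *Approximations uniform in the bandwidths.* From now on $\mathbf u=n^{1/5}\mathbf h$. Put $\xi_n=\mu_n+\zeta_n$, where
$$
\mu_n(\mathbf u)=n^{2/5}\Delta_{\mathbf h}(\mathbf y),\qquad
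\zeta_{nj}(\mathbf u)=\alpha_{nj}Z_{1j}(u_1)-\beta_jZ_{2j}(u_2),
$$
and $\alpha_{nj}=p\{nf(y_j)/m\}^{1/2}\to\alpha_j$. Since $\partial_hf_h(y)=-\int tK(t)f'(y-ht)\,dt=O(h)$,
$$
\|\mu_n(\mathbf u)\|\le C\bar u^2,\qquad\|\nabla\mu_n(\mathbf u)\|\le C\bar u.\tag{5.2}
$$
Also $\mu_n(\mathbf u)\to au_1^2-bu_2^2$ locally uniformly. Under (S) the origin is not on the segment joining $a$ and $-b$, so there is a vector $w$ with $w\cdot a>0>w\cdot b$. For sufficiently small fixed $h_0$, (2.7) then gives
$$
w\cdot\mu_n(\mathbf u)\ge c(u_1^2+u_2^2)\qquad\text{whenever }\bar h\le h_0.\tag{5.3}
$$

LEMMA 5.2. *Fix $h_0>0$ sufficiently small. For each $n$, the samples and the $Z_{ij}$ can be constructed on one probability space so that w.o.p.*
$$
\sup_{\mathcal I}|\hat f_h-f_h|+h\operatorname{Lip}(\hat f_h-f_h)\le C(nh)^{-1/2}\log n\quad\text{for all }h\in[n^{-1/2},H],\tag{5.4}
$$
*the same bound holds for $g$, and*
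$$
\|n^{2/5}\hat\Delta_{\mathbf h}(\mathbf y)-\xi_n(\mathbf u)\|\le Cn^{-1/10}\log^2n\quad\text{for all }\mathbf h\in[n^{-1/2},h_0]^2.\tag{5.5}
$$

PROOF. Let $D=\hat F-F$, where $\hat F$ is the empirical distribution function of the $X_i$. The theorem of Komlós, Major and Tusnády (1975) provides a Brownian motion $W$ such that, for all $z>0$,
$$
P\Big[\sup_x\big|mD(x)-m^{1/2}\{W(F(x))-F(x)W(1)\}\big|>C\log m+z\Big]\le Ce^{-cz}.
$$
Take $z=\log^2n$. Gaussian tail bounds also give, w.o.p.,
$$
|W(t)-W(t')|\le C\max(|t-t'|,n^{-1})^{1/2}\log n\qquad(0\le t,t'\le1).
$$
So, for $x\in\mathcal I$ and $h\in[n^{-1/2},H]$, the oscillation of $D$ on $[x-h,x+h]$ is at most $C(h/n)^{1/2}\log n$. Since $K$ and $K'$ have bounded variation, integration by parts yields (5.4).

Next, for $y=y_j$,
$$
\hat f_h(y)-f_h(y)=-h^{-1}\int K'(t)\{D(y+ht)-D(y)\}\,dt .
$$
Because $F(y+ht)=F(y)+f(y)ht+O(h^2)$, the expression in braces equals
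$$
m^{-1/2}\big[W\{F(y)+f(y)ht\}-W\{F(y)\}\big]+O(n^{-1/2}h\log^2n).
$$
Choose $h_0$ so that the intervals $F(y_j)\pm f(y_j)h_0$ are disjoint subsets of $(0,1)$. Then
$$
W_{1j}(t)=n^{1/10}f(y_j)^{-1/2}\big[W\{F(y_j)+f(y_j)n^{-1/5}t\}-W\{F(y_j)\}\big],\qquad|t|\le n^{1/5}h_0,
$$
are independent two-sided Brownian motions. Extend them independently to $\mathbb R$, and define $Z_{1j}$ by (3.2). Treating the second sample in the same way, independently, gives (5.5). □

The next lemma disposes of bandwidths for which the classifier is too irregular to be described by its values at the crossings.

LEMMA 5.3. *Fix $\varepsilon\in(0,\frac16)$. Then w.o.p. $L_n(\mathbf h)\ge cn^{-2/3}$ for all $\mathbf h\in(0,H]^2$ with $\underline h\le n^{-1/3-\varepsilon}$. Under* (S) *the same holds for all $\mathbf h\in(0,H]^2$ outside $[n^{-1/3-\varepsilon},h_0]^2$.*

PROOF. We may prove individual w.o.p. statements after replacing the samples by independent Poisson processes with intensities $mf$ and $ng$, keeping the divisors $m$ and $n$. Indeed, conditioning the totals to equal $m$ and $n$ multiplies probabilities by at most $Cn$.

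Suppose $\chi(t)$, for $t$ in an interval $J$, are indicators with means at least $c$. Suppose also that $\chi(t)$ is determined by the Poisson points within distance $d=o(|J|)$ of $t$. Cut $J$ into equal pieces of length between $2d$ and $4d$, and apply Hoeffding's inequality separately to the odd and even pieces. This gives
$$
P\Big(\int_J\chi<\tfrac12c|J|\Big)\le2\exp(-c'|J|/d).\tag{5.6}
$$
The same proof applies if $\chi(t)$ is determined by the points within $d$ of $y_1\pm t$, provided $\inf J>d$.

*Case* 1: $\underline h\le n^{-1}$. Choose $\delta\in(0,1)$ with $K>0$ on $[-\delta,\delta]$. If $h_1\le n^{-1}$, every $x$ with no $X_i$ within $n^{-1}$ is assigned to $G$. If $h_2\le n^{-1}<h_1$, every $x$ with no $Y_i$ within $n^{-1}$, and some $X_i$ within $\delta n^{-1}$, is assigned to $F$. These two properties of $x$ do not involve $\mathbf h$, and each has probability at least $c$. Apply (5.6) on fixed intervals where $\Delta>c$ and $\Delta<-c$, respectively. It follows that w.o.p. $L_n(\mathbf h)\ge c$ throughout this case.

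*Case* 2: $n^{-1}<\underline h\le n^{-1/3-\varepsilon}$. Write $y=y_1$. By reflection, assume $\Delta'(y)>0$. Put
$$
\ell=n^{-1/3},\qquad d=n^{-1/3-\varepsilon/2},\qquad\sigma=(n\underline h)^{-1/2}\ge n^{-1/3+\varepsilon/2}.
$$
For $t\in[\ell,2\ell]$ define $D_{\mathbf h}(t)=N_{\mathbf h}(y+t)-N_{\mathbf h}(y-t)$, where
$$
N_{\mathbf h}=p(\hat f_{h_1}-f_{h_1})I(h_1\le d)-q(\hat g_{h_2}-g_{h_2})I(h_2\le d).
$$
In the Poisson model, $D_{\mathbf h}(t)$ is a sum of two or four independent centered Poisson integrals. Its variance is of exact order $\sigma^2$, and its fourth moment is $O(\sigma^4+\sigma^6)=O(\sigma^4)$. By Hölder's inequality, its negative part has mean $\frac12E|D_{\mathbf h}(t)|\ge c\sigma$. The Cauchy–Schwarz inequality then gives $P\{D_{\mathbf h}(t)\le-2c_1\sigma\}\ge c$ for some $c_1>0$.

Apply (5.6), in which $\ell/d=n^{\varepsilon/2}$, simultaneously to all bandwidths in a grid of mesh $n^{-4}$ in $[n^{-1},d]$. Then return to the original model. There $\hat f_h-f_h$ and $\hat g_h-g_h$ are Lipschitz in $h\ge n^{-1}$ with constant $Cn^2$. Hence w.o.p., for every $\mathbf h$ in Case 2, $D_{\mathbf h}(t)\le-c_1\sigma$ on a subset of $[\ell,2\ell]$ of measure at least $c\ell$.

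By (5.4),
$$
\hat\Delta_{\mathbf h}(y+t)-\hat\Delta_{\mathbf h}(y-t)=D_{\mathbf h}(t)+O\{\ell+(nd)^{-1/2}\log n\}=D_{\mathbf h}(t)+o(\sigma).
$$
On the subset just found this is negative, so at least one of $y\pm t$ is misclassified. Since $|\Delta(y\pm t)|\ge c\ell$, we obtain $L_n(\mathbf h)\ge c\ell^2$.

*Case* 3: (S) holds, $\bar h\ge h_0$ and $\underline h\ge n^{-1/2}$. The function $\min_{\mathcal I}\Delta\Delta_{\mathbf h}$ is continuous and negative on the compact set $\{\mathbf h\in[0,H]^2:\bar h\ge h_0\}$. By equicontinuity, each such $\mathbf h$ has $\Delta\Delta_{\mathbf h}\le-c$ on an interval of length at least $c$. By (5.4), that interval is misclassified, and $L_n(\mathbf h)\ge c$. □

We record two consequences of Lemmas 5.1 and 5.2, both holding w.o.p. For $\mathbf h\in[n^{-1/2},H]^2$,
$$
L_n(\mathbf h)\ge c\min\Big\{1,\frac{\|\hat\Delta_{\mathbf h}(\mathbf y)\|^2}{1+(n\underline h^3)^{-1}\log^2n}\Big\}.\tag{5.7}
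$$
Taking $h_1=h_2=n^{-1/5}$,
$$
n^{4/5}L_n^*\le2\{\|\xi_n(1,1)\|+1\}^2\le C\log^2n.\tag{5.8}
$$

5.5. *The process $Z$.* By (3.2), $Z$ on a compact subset of $(0,\infty)$ depends continuously on $W$, in the uniform norm on a bounded interval. Also,
$$
\text{the path } c_0t+c_1t^3/(3\kappa_2)\text{ is mapped by (3.2) to } c_0+c_1u^2.\tag{5.9}
$$
We use the fact that Brownian motion has positive probability of lying in any uniform neighborhood, on a bounded interval, of a continuous path vanishing at zero.

LEMMA 5.4. *Let $\mathbf W$ be a finite vector of independent two-sided Brownian motions. Let $\omega$ be a continuous path on $[-2,2]$ with $\omega(0)=0$, and let $\eta>0$. There is $\gamma\in(0,\frac14]$ such that, with $\mathbf W_k(t)=\gamma^{-k/2}\mathbf W(\gamma^kt)$ for $|t|\le2$,*
$$
P(\|\mathbf W_k-\omega\|_\infty>\eta\text{ for all }1\le k\le N)\le Ce^{-cN}.
$$

PROOF. Let $[t]$ be the point of $[-2\gamma,2\gamma]$ nearest to $t$. Put $U_k(t)=\mathbf W_k(t)-\mathbf W_k([t])$ and $S_k=\|\mathbf W_k\|_\infty$. The $U_k$ are independent and identically distributed, and $U_k$ is independent of $\mathbf W_{k+1}$. Moreover
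$$
\|\mathbf W_k-U_k\|_\infty=\gamma^{1/2}S_{k+1},\qquad\|U_k\|_\infty\le2S_k.
$$
Thus $S_k\le\|U_k\|_\infty+\frac12S_{k+1}$, and so
$$
\sum_{k=2}^{N+1}S_k\le2\sum_{k=2}^{N+1}\|U_k\|_\infty+S_{N+2}.
$$
The terms on the right are independent, with exponential moments bounded uniformly in $\gamma$. Hence there is $C_0$, not depending on $\gamma$, such that the left side is at most $C_0N$ with probability at least $1-Ce^{-N}$. On that event at least $N/2$ of the indices $1\le k\le N$ are *good*, meaning that $S_{k+1}\le2C_0$.

Choose $\gamma$ so that $2C_0\gamma^{1/2}\le\eta/2$ and $|\omega|\le\eta/4$ on $[-2\gamma,2\gamma]$. Then $\pi=P(\|U_k-\omega\|_\infty\le\eta/2)$ is positive, because this event contains $\{\|\mathbf W_k-\omega\|_\infty\le\eta/8\}$. If it occurs at a good index, then $\|\mathbf W_k-\omega\|_\infty\le\eta$.

Reveal $\mathbf W_{N+1},\mathbf W_N,\dots,\mathbf W_1$ in that order. Whether $k$ is good is known before $U_k$ is revealed. The probability that there are at least $N/2$ good indices, and that the event fails at all of them, is therefore at most $(1-\pi)^{N/2}$. □

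We need two standard Gaussian inequalities. The first is that of Slepian (1962): for centered Gaussian vectors with given variances, the probability that every coordinate is at least a prescribed level is nondecreasing in the covariances. The second follows from the Cameron–Martin formula and the Neyman–Pearson lemma. For any measurable set $A$ of paths and $\phi\in L^2(\mathbb R)$,
$$
\big|\Phi^{-1}\{P(W+\textstyle\int_0^\cdot\phi\in A)\}-\Phi^{-1}\{P(W\in A)\}\big|\le\|\phi\|_2,\tag{5.10}
$$
where $\Phi$ is the standard normal distribution function. In particular, a shift with $\|\phi\|_2=o(T^{1/2})$ preserves a probability of the form $e^{-\theta T+o(T)}$.

LEMMA 5.5. *Let $P_T(\delta)=P\{u^{1/2}Z(u)\ge-\delta\text{ for all }u\in[e^{-T},1]\}$.*

(i) *The limit* (3.3) *exists and lies in $(0,\infty)$. If $K$ is unimodal, then $\theta\le\frac12$.*

(ii) *If $T\to\infty$ and $0\le\delta\to0$, then $P_T(\delta)=e^{-\theta T+o(T)}$.*

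(iii) *For each $c_0>0$, $P\{Z(u)+c_0u^2\ge1\text{ for all }u\ge e^{-T}\}\ge e^{-\theta T+o(T)}$.*

PROOF. (i) The covariances of $Z$ are nonnegative. Slepian's inequality and scaling give $P_{T+T'}(0)\ge P_T(0)P_{T'}(0)$. By continuity, $P_T(0)>0$ for small $T$. So the limit exists and is finite.

Apply Lemma 5.4 with $\omega(t)=-t$ and small $\eta$. By (5.9), with probability at least $1-Ce^{-cN}$ we have $Z(\gamma^k)<0$ for some $k\le N$. Hence $\theta>0$.

For $u\le1$, the correlation of $Z(1)$ and $Z(u)$ is $u^{1/2}\kappa^{-1}\int K(t)K(ut)\,dt$. For unimodal $K$ this is at least $u^{1/2}$, the correlation of $W(1)$ and $W(u)$. Slepian's inequality and the arcsine law give
$$
P_T(0)\ge P(W\ge0\text{ on }[e^{-T},1])\ge ce^{-T/2}.
$$

(ii) Take $\phi(t)=\delta\max(|t|,e^{-T})^{-1/2}I(|t|\le1)$. This shift raises $Z(u)$ by at least $\delta u^{-1/2}$ on $[e^{-T},1]$, and $\|\phi\|_2^2=\delta^2(2T+2)=o(T)$. Now use (5.10) and $P_T(\delta)\ge P_T(0)$.

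(iii) By (3.2), $Z(u)\to0$ almost surely as $u\to\infty$. Choose $M>0$ with $P(Z\ge-M\text{ on }[1,\infty))\ge\frac12$. By Slepian's inequality, this event and $\{Z\ge0\text{ on }[e^{-T},1]\}$ occur together with probability at least $\frac12P_T(0)$.

Choose $u_*$ with $c_0u_*^2\ge M+1$, and shift by $\phi=(M+1)I_{[-u_*,u_*]}$. This raises $Z(u)$ by $M+1$ for $u\le u_*$, and lowers it nowhere. On the joint event, the shifted process satisfies the required inequality. Since $\phi$ does not depend on $T$, (5.10) completes the proof. □

5.6. *Proof of Theorem* 3.1. (i) As in Section 5.3, there are fixed pairs $\mathbf h^\pm$, with positive and arbitrarily small coordinates, such that $\pm\Delta_{\mathbf h^\pm}(y_1)>0$. Choose them so that $\operatorname{Lip}(\Delta_{\mathbf h}-\Delta)\le\eta_0/2$ on the segment joining them. By (5.4), w.o.p. $\operatorname{Lip}(\hat\Delta_{\mathbf h}-\Delta)\le\eta_0$ on that segment and $\pm\hat\Delta_{\mathbf h^\pm}(y_1)>0$. Then $\hat\Delta_{\mathbf h}(y_1)=0$ somewhere on the segment, and Lemma 5.1(i) gives $L_n^*=0$.

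For (ii) and (iii) it suffices, by (5.8), to bound $P(L_n^*>0)$. Fix a small $\varepsilon>0$ and put $J=[n^{-2/15+\varepsilon},1]$. If $\mathbf u\in J^2$, then $n^{-1/3+\varepsilon}\le h_i\le n^{-1/5}$. By (5.4) and Lemma 5.1(i), w.o.p.
$$
L_n^*=0\quad\text{if }\hat\Delta_{\mathbf h}(\mathbf y)=0\text{ for some }\mathbf u\in J^2.\tag{5.11}
$$

(ii) If $\hat\Delta_{\mathbf h}(y_1)$ has no zero on $J^2$, it has constant sign there. Suppose the sign is positive; the other case is symmetric. Evaluate (5.5) at $(u,1)$ and $(1,u)$, and use (5.2) and the w.o.p. bound $|Z_{i1}(1)|\le\log n$. This gives
$$
Z_{11}(u)\ge-C\log n\quad\text{and}\quad-Z_{21}(u)\ge-C\log n\qquad\text{for all }u\in J.
$$
These two events are independent. Restrict them to $u\le n^{-\varepsilon}$ and rescale. Each then has probability at most $P_T(\delta)$, where $T=(\frac2{15}-2\varepsilon)\log n$ and $\delta=Cn^{-\varepsilon/2}\log n$. By Lemma 5.5(ii),
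$$
P(L_n^*>0)\le n^{-2\theta(2/15-2\varepsilon)+o(1)}.
$$
Let $\varepsilon\downarrow0$.

(iii) Apply Lemma 5.4 to the four Brownian motions underlying the $Z_{ij}$. By (5.9), we may choose $\omega$ to correspond to
$$
Z_{11}(v)=Z_{22}(v)=v^2-2,\qquad Z_{12}=Z_{21}=0,\qquad1\le v\le2.
$$
Take $\eta$ small, and use the indices $k$ with $n^{-1/10}\le\gamma^k\le n^{-1/20}$. There are at least $c\log n$ of these. By scale invariance, with probability $1-O(n^{-c})$ one of them has $\|\mathbf W_k-\omega\|_\infty\le\eta$.

For this $k$, consider $\mathbf v\mapsto\gamma^{k/2}\zeta_n(\gamma^k\mathbf v)$ on $[1,2]^2$. Its first coordinate is at most $-c$ on the side $v_1=1$, and at least $c$ on $v_1=2$. Its second coordinate is at least $c$ on $v_2=1$, and at most $-c$ on $v_2=2$. By (5.2) and (5.5), $\hat\Delta_{\mathbf h}(\mathbf y)$ has the same signs on the corresponding sides of $\gamma^k[1,2]^2\subset J^2$.

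The Poincaré–Miranda theorem states that a continuous map of a square into $\mathbb R^2$ has a zero if its $i$th coordinate takes opposite signs on the $i$th pair of opposite sides, for $i=1,2$. So (5.11) applies.

(iv) With $w$ as in (5.3), write $w\cdot\zeta_n(\mathbf u)=A_nZ_1(u_1)+A'Z_2(u_2)$. Here $Z_1$ and $Z_2$ are independent copies of $Z$, and the constants $A_n$ and $A'$ are positive and bounded away from zero and infinity. For some $c_0>0$ and all $\bar h\le h_0$,
$$
w\cdot\xi_n(\mathbf u)\ge A_n\{Z_1(u_1)+c_0u_1^2\}+A'\{Z_2(u_2)+c_0u_2^2\}.
$$
Apply Lemma 5.5(iii) to both processes, with $T=(\frac2{15}+\varepsilon)\log n$, and use (5.5). With probability at least $n^{-2\theta(2/15+\varepsilon)+o(1)}$,
$$
\|\hat\Delta_{\mathbf h}(\mathbf y)\|\ge cn^{-2/5}\qquad\text{for all }\mathbf h\in[n^{-1/3-\varepsilon},h_0]^2.
$$
For these $\mathbf h$, (5.7) gives $L_n(\mathbf h)\ge cn^{-4/5-4\varepsilon}$. Lemma 5.3 covers all other $\mathbf h$. Hence
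$$
P(L_n^*\ge cn^{-4/5-4\varepsilon})\ge n^{-2\theta(2/15+\varepsilon)+o(1)}.
$$
Letting $\varepsilon\downarrow0$ gives both assertions. □

5.7. *Proof of Theorem* 3.2. Regard $\xi_n$ as defined on $(0,n^{1/5}h_0]^2$, and put $\xi_\infty=\xi$ on $(0,\infty)^2$. The first two steps hold uniformly in large $n$, including $n=\infty$.

*Step* 1: *A small-ball bound.* Let $Q$ be the intersection of the domain with $[v_1,2v_1]\times[v_2,2v_2]$, where $v_1$ and $v_2$ are integer powers of 2. Put $\Gamma=\underline v^{1/2}\bar v^2$. We claim that, for $0<\delta\le1$,
$$
P\Big(\inf_Q\underline v^{1/2}\|\xi_n\|\le\delta\Big)\le C\min(\delta^{1/2},\Gamma^{-1}).\tag{5.12}
$$
Use coordinates $t_i=u_i/v_i\in[1,2]$. Let $S$ be the supremum norm plus the Hölder seminorm of order $\frac9{10}$ of $\underline v^{1/2}\zeta_n$ in these coordinates. Since $K$ is Lipschitz, $E\{Z(t)-Z(t')\}^2\le C(t-t')^2$ on $[1,2]$. Gaussianity, scaling and Kolmogorov's continuity theorem give $ES^4\le C$.

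On the event in (5.12), inequality (5.3) forces $c\Gamma\le S+1$. This proves the bound $C\Gamma^{-1}$. Together with (5.2), it also shows that on this event $\underline v^{1/2}\xi_n$ has Hölder seminorm at most $C(S+1)$.

Suppose that, in addition, $S\le\delta^{-1/8}$. Take a fixed net of mesh $\delta^{5/4}$, with $O(\delta^{-5/2})$ points. At one of its points, $\underline v^{1/2}\|\xi_n\|\le C\delta$. At any fixed point the $\nu\ge3$ coordinates of $\underline v^{1/2}\xi_n$ are independent normal variables with variances bounded below, so this has probability $O(\delta^3)$. Summing over the net gives $O(\delta^{1/2})$. Also $P(S>\delta^{-1/8})\le C\delta^{1/2}$. This proves (5.12).

*Step* 2: *Small and large $\mathbf u$.* Fix $\underline v\le1$ and take $\delta=\underline v^{1/4}$. There are $O(1+|\log\underline v|)$ boxes with this value of $\underline v$ and with $\Gamma\le1$. For the others, bound the minimum in (5.12) by $\delta^{1/4}\Gamma^{-1/2}$ and sum a geometric series. The total is $O\{\underline v^{1/16}(1+|\log\underline v|)\}$, which is summable over dyadic $\underline v\le1$. Therefore, uniformly in $n$,
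$$
P\{\|\xi_n(\mathbf u)\|\ge\underline u^{-1/4}\text{ whenever }\underline u\le u_0\}\to1\qquad\text{as }u_0\downarrow0.\tag{5.13}
$$
On $\{\underline u\ge u_0\}$, the supremum of $\|\zeta_n\|$ is bounded in probability. So there, by (5.3),
$$
\|\xi_n(\mathbf u)\|\ge c\bar u^2-O_p(1).\tag{5.14}
$$
For $n=\infty$, these two facts show that the infimum defining $\Lambda$ is attained. Letting $\delta\downarrow0$ in (5.12) shows that $\xi$ almost surely has no zero. Hence $\Lambda>0$ almost surely.

*Step* 3: *Convergence.* Take $\varepsilon=0.01$ in Lemma 5.3. Outside $[n^{-1/3-\varepsilon},h_0]^2$ we have $n^{4/5}L_n(\mathbf h)\ge cn^{2/15}$ w.o.p. Inside that square there are two ranges.

If $\underline h\le n^{-3/10}$, then $\underline u\le n^{-1/10}$. By (5.5), (5.7) and (5.13), with probability tending to one,
$$
n^{4/5}L_n(\mathbf h)\ge cn^{1/20-4\varepsilon}\to\infty
$$
throughout this range. If $\underline h\ge n^{-3/10}$, the denominator in (5.7) is at most 2, and (5.5), (5.13) and (5.14) apply directly.

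It follows that, for any $M$ and $\eta>0$, there is a compact set $\mathcal C\subset(0,\infty)^2$ such that
$$
\limsup_{n\to\infty}P\Big\{\inf_{\mathbf u\notin\mathcal C}n^{4/5}L_n(\mathbf h)\le M\Big\}\le\eta,
$$
and the same bound holds for $\inf_{\mathbf u\notin\mathcal C}\|\xi(\mathbf u)\|^2$. Uniformly on $\mathcal C$, Lemma 5.1(ii), (5.4) and (5.5) give
$$
n^{4/5}L_n(\mathbf h)=\|\xi(\mathbf u)\|^2+o_p(1).
$$
Therefore $n^{4/5}L_n^*\to\Lambda$ in distribution. The first inequality in (5.8) gives uniform integrability, so the means converge.

*Step* 4: *Strict improvement.* Let $\mathbf u^0$ minimize $B(\cdot)$. Then $\Lambda\le\|\xi(\mathbf u^0)\|^2$, and the right side has mean $B$. By (5.9), with positive probability the $Z_{1j}$ are close to any prescribed values at $u_1^0$ and $2u_1^0$, while the $Z_{2j}$ are close to zero at $u_2^0$ and $2u_2^0$. Thus $\|\xi(2\mathbf u^0)\|<\|\xi(\mathbf u^0)\|$ with positive probability, and $E\Lambda<B$. □

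5.8. *Proofs of Theorem* 4.1 *and Corollary* 4.1. Up to a term not depending on $\mathbf h$, $\widetilde{\rm err}(\mathbf h)$ equals
$$
\tilde L(\mathbf h)=\int_{\mathcal I}\{I(\Delta>0)-I(\hat\Delta_{\mathbf h}>0)\}\,\tilde\Delta .
$$
Replacing $\tilde\Delta$ by $\Delta$ in this integral gives $L_n(\mathbf h)$. Let $A_{\mathbf h}$ be the misclassified set. On the event $\operatorname{Lip}(\tilde\Delta-\Delta)\le\eta$, parts (i) and (iv) of Lemma 5.1 give, for all $\mathbf h$,
$$
|\tilde L(\mathbf h)-L_n(\mathbf h)|\le\int_{A_{\mathbf h}}|\tilde\Delta-\Delta|\le C\|\tilde\Delta(\mathbf y)\|\,L_n(\mathbf h)^{1/2}+C\eta L_n(\mathbf h).
$$
Given $\delta\in(0,1)$, choose $\eta$ so that the right side is at most $\delta L_n(\mathbf h)+C_\delta\|\tilde\Delta(\mathbf y)\|^2$. By the definition of $\hat{\mathbf h}$,
$$
(1-\delta)L_n(\hat{\mathbf h})\le(1+\delta)L_n^*+2C_\delta\|\tilde\Delta(\mathbf y)\|^2+n^{-1}.
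$$
The complementary event contributes $O(n^{-1})$ to the expectation. Taking $\delta$ small proves the theorem.

For the corollary, note that the proof of (5.4) applies also to signed kernels. The pilot bandwidth tends to zero and exceeds $n^{-1/5}$, and the derivative of $E\tilde\Delta$ converges to $\Delta'$ uniformly on $\mathcal I$. So the hypothesis of Theorem 4.1 holds. At each $y_j$ the squared bias and the variance of $\tilde\Delta$ are $O(n^{-2s/(2s+1)})$, and hence so is $E\|\tilde\Delta(\mathbf y)\|^2$. The four assertions now follow from Theorems 3.1, 3.2 and 4.1, together with $L_n(\hat{\mathbf h})\ge L_n^*$. □
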